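\documentclass[aps,pra,10pt,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Correlated phase estimation with Kerr-scrambled number states:\\ The optimum under energy balancing and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fixed energy, photon subtraction from a twin beam is known to reduce by about 30\% the uncertainty on the phase covariance of two lossy interferometers. We find the optimum of this problem, for faint signals, over all input states and all measurements. With $s\ll1$ signal photons and $\lambda$ probe photons per mode, and efficiency $\eta$ on every mode, the smallest normalized uncertainty on a weak correlation is $\sqrt{8s[1-\eta+\eta/(1+\lambda)]}$ for $1/2<\eta<1$, and $\sqrt{8s}$ for $\eta\le1/2$. Gaussian inputs do not go below $\sqrt{8s}$. A non-Gaussian advantage therefore exists exactly when more than half of the light is detected. Above this threshold the optimum equals the limit obtained with a lossless idler. We attain it at the same probe energy and with no idler, using states of fixed total photon number spread over many time bins. The same threshold and gain hold for the noise power of a single interferometer.
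\end{abstract}
\maketitle

\section{Introduction}

Non-Gaussian light is costly to prepare, so its value in metrology has to be judged against Gaussian light of the same energy. For a deterministic phase in a lossless laser-powered interferometer the comparison is settled: squeezed vacuum \cite{Caves} is the best state for the free port \cite{Lang}. Stochastic signals behave differently. They are searched for by correlating two interferometers \cite{Chou}, a scheme that benefits from single-mode squeezed vacuum (SSV) and two-mode squeezed vacuum (TSV) \cite{RB13,RB15}. Samantaray, Ruo-Berchera and Degiovanni \cite{SRD} showed that symmetric photon subtraction from TSV lowers the uncertainty on the phase covariance by about 30\% at realistic efficiency, even after the energies are balanced.

Related work concerns weak random displacements. Photon counting on a vacuum input outperforms homodyne detection for faint signals \cite{Ng}, and it can be applied to two interferometers by recombining their outputs \cite{McCuller}. Networks of sensors with pure probes were treated in Ref.~\cite{Brady}. At efficiency $\eta$, a TSV with $\lambda$ photons per mode and a \emph{lossless} idler multiplies the faint-signal Fisher information of the vacuum by \cite{Shi}
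\begin{equation}\label{G}
G(\lambda)=\frac{1+\lambda}{1+(1-\eta)\lambda}.
\end{equation}
This tends to the unconstrained limit $1/(1-\eta)$ \cite{Pirandola,Gardner24}. Gardner, Gefen and Fadel \cite{Gardner26} recently proved that this strategy is optimal at finite energy for the thermal loss channel, and that reaching the limit in gain estimation requires entanglement. When the idler is lossy too, the faint-signal advantage of TSV disappears \cite{Gardner24}. Reference~\cite{Gardner24} gave numerical evidence that grid states approach $1/(1-\eta)$ at high energy without an idler, and left the optimal states at fixed energy as an open question.

The size of the non-Gaussian advantage has thus remained unknown in the setting of Ref.~\cite{SRD}, where the energy is fixed and every mode is lossy. Here we determine it. Let $s$ be the mean number of signal photons detected per interferometer and time bin, and let $U$ be the normalized uncertainty of Ref.~\cite{SRD}, evaluated around zero correlation. For $0<\eta<1$ we prove that its infimum over all input states and measurements is
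\begin{equation}\label{main}
U_{\rm opt}=\sqrt{\frac{8s}{G_*(\lambda)}}\,\bigl[1+O(\sqrt s)\bigr],
\end{equation}
where
\begin{equation}\label{Gstar}
G_*(\lambda)=\begin{cases}G(\lambda),&\eta>1/2,\\ 1,&\eta\le1/2.\end{cases}
\end{equation}
For Gaussian inputs and their mixtures, $G_*$ is replaced by $1$ at every $\eta$. The inputs may be entangled across any number of time bins and with auxiliary modes of the same efficiency. Constants in $O(\cdot)$ may depend on $\eta$ and $\lambda$, but not on the number of modes. The function $G$ and its role as an upper limit are due to Refs.~\cite{Shi,Gardner26}. What is new, to our knowledge, is that it can be attained without an idler for every $\eta>1/2$ and every energy, and that no state improves on the vacuum for $\eta\le1/2$.

Section~\ref{sec:states} introduces the probe states. We evaluate them in one interferometer in Sec.~\ref{sec:single} and derive the matching bounds in Sec.~\ref{sec:qfi}. Section~\ref{sec:corr} proves Eq.~(\ref{main}) and compares it with photon subtraction. Section~\ref{sec:end} summarizes the results and their limits.

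\section{Kerr-scrambled number states}\label{sec:states}

Take $n\ge2$ modes $a_1,\dots,a_n$, for instance successive time bins at one port. Their $k$-photon space has dimension $D_k=\binom{n+k-1}{k}$. We define the Kerr-scrambled number (KSN) states as
\begin{equation}\label{ksn}
\begin{aligned}
\ket\psi&=\frac1{\sqrt{D_N}}\sum_{|m|=N}e^{i\chi(m)}\ket{m_1,\dots,m_n},\\
\chi(m)&=\sum_{i\le j}\chi_{ij}m_im_j ,
\end{aligned}
\end{equation}
with $|m|=\sum_jm_j$. Energy balancing fixes $N=\lfloor n\lambda\rfloor$, with $\lambda>0$. An overline denotes the average over independent angles $\chi_{ij}$, uniform in $[0,2\pi)$. The average serves only to prove that good angles exist. The probe itself is a fixed pure state.

Constant photon number is a standard device in codes against loss \cite{Chuang}. Random bosonic probes \cite{Oszmaniec} and ancilla-free codes \cite{Zhou} have been used for unitary signals. The purity estimate below is of the kind used in decoupling arguments \cite{Hayden}.

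Loss couples each $a_j$ to a vacuum mode $v_j$, giving the detected and lost modes
\begin{equation}\label{loss}
\begin{aligned}
b_j&=\sqrt\eta\,a_j+\sqrt{1-\eta}\,v_j,\\
e_j&=\sqrt{1-\eta}\,a_j-\sqrt\eta\,v_j .
\end{aligned}
\end{equation}
Any $N$-photon pure state becomes
\begin{equation}
\rho_{\rm L}=\sum_{k=0}^Nw_k\rho_k,\qquad w_k=\binom Nk(1-\eta)^k\eta^{N-k}.
\end{equation}
The state $\rho_k$ has $N-k$ photons. Its support is spanned by the vectors $a_1^{\alpha_1}\cdots a_n^{\alpha_n}\ket\psi$ with $|\alpha|=k$, read as states of the detected modes. Let $\Pi_k$ project on this support. Then $\Tr\,\Pi_k\le D_k$, and each $b_j$ maps the range of $\Pi_k$ into that of $\Pi_{k+1}$.

We now show that, for KSN states, the spectrum of $\rho_k$ is nearly flat when fewer than half of the photons are lost. A purification of $\rho_k$ is
\begin{equation}
\begin{gathered}
\sum_{|\alpha|=k,\;|\beta|=N-k}\sqrt{p_{\alpha\beta}}\;e^{i\chi(\alpha+\beta)}\ket\beta_b\ket\alpha_e,\\
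p_{\alpha\beta}=\frac{\prod_j\binom{\alpha_j+\beta_j}{\alpha_j}}{D_N\binom Nk}.
\end{gathered}
\end{equation}
The numerator summed over $\beta$ is the coefficient of $z^{N-k}$ in $(1-z)^{-n-k}$, which does not depend on $\alpha$. Hence $\sum_\beta p_{\alpha\beta}=1/D_k$, and likewise $\sum_\alpha p_{\alpha\beta}=1/D_{N-k}$. The purity is
\begin{equation}
\Tr\rho_k^2=\sum_{\alpha,\alpha',\beta,\beta'}\sqrt{p_{\alpha\beta}p_{\alpha'\beta}p_{\alpha'\beta'}p_{\alpha\beta'}}\;e^{i\Delta},
\end{equation}
where $\Delta=\sum_{i\le j}\chi_{ij}(u_iu'_j+u_ju'_i)$, $u=\alpha-\alpha'$ and $u'=\beta-\beta'$. A term survives the average only if all the integers $u_iu'_j+u_ju'_i$ vanish. The product of the linear forms with coefficients $u$ and $u'$ is then zero, so $u=0$ or $u'=0$. Summing these two classes of terms gives
\begin{equation}\label{purity}
\overline{\Tr\rho_k^2}\le\frac1{D_k}+\frac1{D_{N-k}} .
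\end{equation}

We measure flatness by $\delta_k=\Tr(\rho_k-1/D_k)_+$, where the subscript denotes the positive part. Since $\rho_k$ has rank at most $D_k$, the Cauchy--Schwarz inequality gives $2\delta_k\le(D_k\Tr\rho_k^2-1)^{1/2}$. Therefore
\begin{equation}\label{deltak}
\overline{\delta_k}\le\min\bigl\{1,\sqrt{D_k/D_{N-k}}\bigr\}.
\end{equation}
Suppose that $\eta>1/2$, and put
\begin{equation}
x=\min\Bigl\{1+\frac1{2\lambda},\frac\eta{1-\eta}\Bigr\},\quad
\zeta=\frac{\eta+(1-\eta)x}{\sqrt x}.
\end{equation}
As a function of $x$, $\zeta$ equals $1$ at $x=1$ and decreases up to $x=\eta/(1-\eta)$, so $\zeta<1$. For $l<N$ we have $D_{l+1}/D_l=1+(n-1)/(l+1)\ge x$. Equation~(\ref{deltak}) then gives $\overline{\delta_k}\le x^{k-N/2}$ for every $k$, and the binomial theorem yields
\begin{equation}\label{flat}
\sum_kw_k\,\overline{\delta_k}\le\zeta^N .
\end{equation}

\subsection{Single phase-noise estimation with KSN states}\label{sec:single}

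Consider a Mach--Zehnder interferometer at the dark fringe. In each bin it receives $\mu$ coherent photons at one port and the probe mode at the other. We work throughout in the bright-pump model, in which a phase fluctuation $\delta\phi_j$ displaces the read-out mode by
\begin{equation}\label{model}
b_j\to b_j+i\xi_j,\qquad \xi_j=\tfrac12\sqrt{\eta\mu}\,\delta\phi_j .
\end{equation}
With quadratures $X=b+b^\dagger$ and $P=i(b^\dagger-b)$, this is the unitary $e^{i\xi_jX_j}$. The $\xi_j$ are independent centred Gaussian variables of variance $s=\eta\mu\av{\delta\phi^2}/4$. The output is $e^{s\mathcal L}\rho_{\rm L}$, where
\begin{equation}
\mathcal L\rho=\sum_j\bigl(X_j\rho X_j-\tfrac12\{X_j^2,\rho\}\bigr).
\end{equation}

We measure the projector $Q=1-\sum_k\Pi_k$. It does not depend on $\eta$, and loss alone never makes it click. That faint-signal information resides outside the support of the lossy state is known from Ref.~\cite{Gardner24}. Let $q(s)$ be the click probability and define the gain $g_\psi=q'(0)/n$. Since $Q\rho_{\rm L}=0$ and $Qb_j\rho_{\rm L}=0$,
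\begin{equation}
ng_\psi=\sum_kw_k\ell_k,\qquad \ell_k=\sum_j\Tr\bigl(Qb_j^\dagger\rho_kb_j\bigr).
\end{equation}
Adding a photon to $\rho_k$ leads to the sector of $\Pi_{k-1}$, so
\begin{equation}
\ell_k=N-k+n-\Tr(\rho_kT_k),\quad T_k=\sum_jb_j\Pi_{k-1}b_j^\dagger ,
\end{equation}
with $\Pi_{-1}=0$ and $D_{-1}=0$. The operator $T_k$ obeys $0\le T_k\le N+n$ and $\Tr\,T_k\le(N-k+1)D_{k-1}$. Using $\rho_k\le1/D_k+(\rho_k-1/D_k)_+$ and $D_{k-1}/D_k=k/(n+k-1)$, we find
\begin{align}
\ell_k&\ge N-k+n-\frac{k(N-k+1)}{n+k-1}-(N+n)\delta_k\nonumber\\
&=(N+n)\Bigl[\frac{n-1}{n+k-1}-\delta_k\Bigr].\label{ell}
\end{align}
The first term is convex in $k$, and $k$ has mean $(1-\eta)N$. Jensen's inequality and Eq.~(\ref{flat}) give, for $\eta>1/2$,
\begin{equation}\label{gain}
\overline{g_\psi}\ge\Bigl(1-\frac1n\Bigr)G\Bigl(\frac Nn\Bigr)-(1+\lambda)\zeta^N .
\end{equation}
Some choice of angles therefore has $g_\psi\ge G(\lambda)-O(1/n)$.

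It remains to control finite $s$. We have $\sum_jX_j^2\le4\sum_jb_j^\dagger b_j+2n$. If a Hermitian operator $A$ is supported on at most $M$ photons, then $\mathcal LA$ is supported on at most $M+2$, and $\|\mathcal LA\|_1\le2(4M+8+2n)\|A\|_1$. Hence, for all $s$,
\begin{equation}
|q''(s)|\le\|\mathcal L^2\rho_{\rm L}\|_1\le64(N+n+4)^2 .
\end{equation}
Choosing $n=\lceil s^{-1/2}\rceil$, we obtain
\begin{equation}\label{click}
\begin{gathered}
q=ng_\psi s\,[1+O(\sqrt s)],\qquad q'=ng_\psi[1+O(\sqrt s)],\\
g_\psi\ge G_*(\lambda)-O(\sqrt s).
\end{gathered}
\end{equation}
For $\eta\le1/2$ or $\lambda=0$ the same relations hold with the vacuum, which has $g_\psi=1$. The Fisher information per bin, $q'^2/[nq(1-q)]$, is thus at least $(G_*/s)[1-O(\sqrt s)]$.

Two bins already improve on number states, which have $g_\psi=(N+1)\eta^N$ \cite{Gardner24}. For $\lambda=2$, take the tetrahedral anticoherent state \cite{Zimba}
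\begin{equation}\label{tetra}
\ket{\psi_T}=\bigl(\ket{4,0}+\sqrt2\,\ket{1,3}\bigr)/\sqrt3 .
\end{equation}
For each $k\le2$, the vectors $a_1^{\alpha_1}a_2^{\alpha_2}\ket{\psi_T}/\sqrt{\alpha_1!\alpha_2!}$ are orthogonal and of equal norm. Then $\rho_k=\Pi_k/D_k$, and Eq.~(\ref{ell}) is an equality with $\delta_k=0$. The sectors $k=3,4$ give no clicks at first order. The gain is $3w_0+\frac32w_1+w_2=3\eta^2[1+(1-\eta)^2]$, compared with $3\eta^2$ for $\ket2$.

\subsection{Quantum Fisher information}\label{sec:qfi}

The quantum Fisher information (QFI) of a state $\rho$ with derivative $\dot\rho$ is
\begin{equation}\label{qfi}
F=\sup_{C=C^\dagger}\frac{(\Tr\,C\dot\rho)^2}{\Var_\rho C}.
\end{equation}
We use its standard properties \cite{Braunstein,Escher}. It is a positive quadratic form in $\dot\rho$, jointly convex in $(\rho,\dot\rho)$, additive on products, and nonincreasing under channels. If $\Psi$ purifies $\rho$ and $\dot\rho$ is the partial trace of $\ket\Phi\langle\Psi|+{\rm h.c.}$, then $F\le4\|\Phi\|^2$.

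Let the input be any finite-energy state of finitely many signal and auxiliary modes, all of efficiency $\eta$. Signal mode $j$ has mean photon number $\lambda_j$ and noise variance $s_j>0$. A dot denotes the derivative with respect to the estimated parameter, and sums run over the signal modes. We prove that
\begin{equation}\label{bound}
\sqrt F\le\Bigl(\sum_jg_j\frac{\dot s_j^2}{s_j}\Bigr)^{1/2}+\frac{\bigl(2\sum_j\dot s_j^2\bigr)^{1/2}}{1-\eta},
\end{equation}
where one may take
\begin{subequations}
\begin{align}
g_j&=G(\lambda_j)&&\text{always},\label{ga}\\
g_j&=1&&\text{if }\eta\le1/2,\label{gb}\\
g_j&=1+\frac{4\max_is_i}{(1-\eta)^2}&&\text{for Gaussian mixtures}.\label{gc}
\end{align}
\end{subequations}

We first reduce the problem to isotropic noise. The displacement (\ref{model}) can be absorbed in $v_j$, which is then Gaussian with quadrature variances $1$ and
\begin{equation}
\nu_j^2=1+\frac{4s_j}{1-\eta}.
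\end{equation}
At the parameter value under study, rescale $X\to\sqrt{\nu_j}X$ and $P\to P/\sqrt{\nu_j}$ on $a_j,v_j,b_j,e_j$. We keep this frame fixed for the rest of the section. Equation~(\ref{loss}) is unchanged, $v_j$ is thermal with variance $\nu_j$, and the input photon number becomes $\lambda_j'$, with $2\lambda_j'+1\le\nu_j(2\lambda_j+1)$.

The covariance matrix of $v_j$ has derivative
\begin{equation}
{\rm diag}(0,2\dot\nu_j)=\dot\nu_j\,{\rm diag}(1,1)+\dot\nu_j\,{\rm diag}(-1,1).
\end{equation}
This splits $\dot\rho$ into a heating part and a squeezing part, and $\sqrt F\le\sqrt{F_{\rm h}}+\sqrt{F_{\rm sq}}$. The QFI of the thermal mode for the squeezing part is $\dot\nu_j^2/(1+\nu_j^2)$ \cite{Monras}. Since $\dot\nu_j=2\dot s_j/[(1-\eta)\nu_j]$, monotonicity gives $F_{\rm sq}\le2\sum_j\dot s_j^2/(1-\eta)^2$. This is the last term of Eq.~(\ref{bound}).

The heating part is equivalent to pure loss, with output $\rho_{\rm L}$, followed by isotropic random displacements that add $\sigma_j=(1-\eta)(\nu_j-1)/2$ photons. From $s_j=\sigma_j(\nu_j+1)/2$ and $\dot\sigma_j=\dot s_j/\nu_j$ we have
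\begin{equation}\label{sigma}
\sigma_j\le s_j,\qquad \dot\sigma_j^2/\sigma_j\le\dot s_j^2/s_j .
\end{equation}
We now bound $F_{\rm h}$ in the three cases.

\subsubsection{Arbitrary inputs}

This case is the finite-energy limit of Ref.~\cite{Gardner26}. We include a proof in the multimode form needed here.

Purify the input, and purify each $v_j$ by a TSV with a mode $c_j$, where $\cosh2r_j=\nu_j$. Call the total state $\Psi$, and write $K(a,c)=a^\dagger c^\dagger-ac$. For any real $y_j$, the heating derivative is generated by
\begin{equation}
\Phi=\sum_j\bigl[\dot r_jK(v_j,c_j)+y_jK(e_j,c_j)\bigr]\Psi ,
\end{equation}
because the second term generates a unitary on undetected modes. By Eq.~(\ref{loss}), $K(e_j,c_j)=\sqrt{1-\eta}\,K(a_j,c_j)-\sqrt\eta\,K(v_j,c_j)$.

In the basis where the $j$th TSV is the vacuum, $K(v_j,c_j)$ creates $\ket{1,1}$, while $K(a_j,c_j)$ creates $\cosh r_j\,a_j^\dagger\ket{0,1}-\sinh r_j\,a_j\ket{1,0}$. These vectors are orthogonal, also for different $j$. Hence
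\begin{equation}
\|\Phi\|^2=\sum_j\bigl[(\dot r_j-\sqrt\eta\,y_j)^2+(1-\eta)\Lambda_jy_j^2\bigr],
\end{equation}
with $\Lambda_j=[(2\lambda'_j+1)\nu_j+1]/2\le\nu_j^2(1+\lambda_j)$. We minimize over $y_j$ and use $4\dot r_j^2=\dot s_j^2/[(1-\eta)\nu_j^2s_j]$. This gives
\begin{equation}
F_{\rm h}\le\sum_j\frac{\dot s_j^2/s_j}{\nu_j^2(1-\eta+\eta/\Lambda_j)}\le\sum_jG(\lambda_j)\frac{\dot s_j^2}{s_j},
\end{equation}
which is case (\ref{ga}). The argument also allows lossless idlers.

\subsubsection{Efficiency at most one half}

Write the random displacement of mode $j$ as $\exp[i\sqrt{\sigma_j/2}\,(z_jX_j+z'_jP_j)]$, with independent standard normal $z_j,z_j'$. We apply convexity to this mixture. The cross terms average to zero, leaving
\begin{equation}\label{convex}
F_{\rm h}\le\sum_j\frac{\dot\sigma_j^2}{8\sigma_j}\bigl(F_{X_j}+F_{P_j}\bigr),
\end{equation}
where $F_X$ is the QFI of $\rho_{\rm L}$ for the derivative $i[X,\rho_{\rm L}]$. By Eq.~(\ref{sigma}), it suffices to prove that
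\begin{equation}\label{eight}
F_{X_j}+F_{P_j}\le8\qquad(\eta\le1/2).
\end{equation}

Efficiency $\eta\le1/2$ is efficiency $2\eta$ followed by efficiency $1/2$. By convexity we may therefore assume $\eta=1/2$ and a pure input. Let $\Psi$ be the joint state of the detected and lost modes after pure loss, and let $\mathsf S$ exchange all the $b_i$ with the corresponding $e_i$. It fixes $a_i$ and reverses the sign of $v_i=(b_i-e_i)/\sqrt2$. Thus $\mathsf S\Psi=\Psi$, and $v_j^\dagger\Psi$ is a unit vector with eigenvalue $-1$.

Take bounded Hermitian operators $A,B$ on the detected modes and put $Z=A+iB$. The operator $\mathsf SZ\mathsf S$ acts on the lost modes and commutes with $Z^\dagger$, so $\av{Z^\dagger\mathsf SZ}=\av{Z\mathsf SZ^\dagger}$. It follows that
\begin{align}
2\av{A^2+B^2}&=\av{Z^\dagger(1+\mathsf S)Z}+\av{Z(1-\mathsf S)Z^\dagger}\nonumber\\
&\ge2|\av{v_jZ^\dagger}|^2=|\av{[b_j,Z^\dagger]}|^2 .
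\end{align}
The last step uses $v_j\Psi=0$ and $[e_j,Z^\dagger]=0$. Inserting $b_j=(X_j+iP_j)/2$ and keeping the real part of the mean value gives
\begin{equation}
\bigl(\av{i[P_j,A]}-\av{i[X_j,B]}\bigr)^2\le8\av{A^2+B^2}.
\end{equation}
By Eq.~(\ref{qfi}), the supremum over $A,B$ of the left side divided by $\av{A^2+B^2}$ is $F_{P_j}+F_{X_j}$. This proves Eq.~(\ref{eight}) and case (\ref{gb}), whatever the energy. A threshold at one half also occurs for the quantum capacity \cite{Wolf} and for the quadrature coherence scale \cite{Lupu}.

\subsubsection{Gaussian inputs}

Reference~\cite{Gardner24} showed that a Gaussian state keeps a $1/s$ term in its QFI only if one of its normal modes stays pure. We need a quantitative version that is uniform in the number of modes.

By convexity take a pure input, which we may centre. For Gaussian families with fixed mean, the optimal observable in Eq.~(\ref{qfi}) is quadratic \cite{Monras,Jiang}. Write it as $C=R^THR$, with $H$ real symmetric and $R$ the vector of quadratures, $[R_a,R_b]=2i\Omega_{ab}$. The output covariance is $V+Y$, where $V=\eta V_{\rm in}+(1-\eta)I$ and $Y=\bigoplus_j2\sigma_jI_2$. Wick's theorem gives $\Var\,C=2\Tr(HWHW^T)$, with
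\begin{equation}
W=\eta(V_{\rm in}+i\Omega)+(1-\eta)(I+i\Omega)+Y .
\end{equation}
The three summands are positive semidefinite, so every term in the expansion of the variance is nonnegative. Split $H=H_c+H_a$ into parts that commute and anticommute with $\Omega$. Since $\Tr[H(I+i\Omega)H(I-i\Omega)]=2\Tr H_a^2$,
\begin{equation}\label{wick}
\tfrac14\Var\,C\ge(1-\eta)^2\Tr H_a^2+\Tr(HVHY).
\end{equation}

A passive transformation diagonalizes $V$, with conjugate pairs of eigenvalues $1-\eta+\eta e^{\pm2r}$. Let $V_1\le V$ be obtained by lowering to $2$ every eigenvalue above $2$. Each pair still sums to at least $2$, so $V_1+\Omega V_1\Omega^T\ge2I$. Define the seminorm $\|H\|_*^2=\Tr(HV_1HY)$. The matrix $H_cYH_c$ is positive and commutes with $\Omega$, so $\Tr(H_cYH_c)\le\|H_c\|_*^2$. Also $\|H_a\|_*^2\le4\sigma_{\max}\Tr H_a^2$. From $\|H_c\|_*\le\|H\|_*+\|H_a\|_*$, the Cauchy--Schwarz inequality and Eq.~(\ref{wick}),
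\begin{equation}
\Tr(H_cYH_c)\le\Bigl[1+\frac{4\sigma_{\max}}{(1-\eta)^2}\Bigr]\frac{\Var\,C}4 .
\end{equation}
The derivative of $\av C$ is $\Tr(H\dot Y)=\Tr(H_c\dot Y)$. Its square is at most $4\Tr(H_cYH_c)\sum_j\dot\sigma_j^2/\sigma_j$. With Eq.~(\ref{sigma}), this proves case (\ref{gc}).

For a single interferometer, set $s_j=s$ and note that $G$ is increasing and concave. Equations~(\ref{click}) and (\ref{bound}) then show that the largest QFI per bin for the noise power $s$ is $(G_*/s)[1+O(\sqrt s)]$.

\section{Correlated phase estimation}\label{sec:corr}

We now take two identical interferometers, as in Refs.~\cite{RB13,RB15,SRD}. In each bin their displacements $\xi^{(1)},\xi^{(2)}$ are jointly Gaussian, with known variance $s$ and covariance $\gamma s$, where $|\gamma|<1$. Different bins are independent. The two quantum ports together receive at most $2n\lambda$ photons on average in $n$ bins.

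The uncertainty used in those works is $\sqrt{2\Var\,C}/|\partial_{\phi_1}\partial_{\phi_2}\av C|$, divided by the coherent-light value $\sqrt2/(\eta\mu)$. For Gaussian fluctuations, $\partial_\gamma\av C$ is the average of $s\,\partial_{\xi^{(1)}}\partial_{\xi^{(2)}}\av C$. The normalized uncertainty, referred to one bin, is therefore
\begin{equation}\label{U}
U=\frac{4s\sqrt{n\,\Var\,C}}{|\partial_\gamma\av C|}.
\end{equation}
For $n=1$ and $s\to0$ this is the quantity of Ref.~\cite{SRD}. We retain the contribution of the fluctuations to the variance, because for the best strategies it is the only one left.

\subsection{Phase correlation estimation with KSN states}

Pass to the sum and difference modes $a_\pm=(a^{(1)}\pm a^{(2)})/\sqrt2$ in each bin. This preserves the energy and commutes with equal losses. The new modes receive independent displacements of variances $s_\pm=s(1\pm\gamma)$, so that $\partial_\gamma s_\pm=\pm s$. Define
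\begin{equation}\label{Gamma}
\Gamma=\max_{\substack{\lambda_\pm\ge0\\ \lambda_++\lambda_-=2\lambda}}\Bigl[\frac{G_*(\lambda_+)}{1+\gamma}+\frac{G_*(\lambda_-)}{1-\gamma}\Bigr].
\end{equation}
Equation~(\ref{bound}) and the concavity of $G_*$ give $\sqrt{F/n}\le\sqrt{s\Gamma}+2s/(1-\eta)$. Hence, for every input, observable, $n$ and $s$,
\begin{equation}\label{lower}
U\ge\frac{4\sqrt s}{\sqrt\Gamma+2\sqrt s/(1-\eta)} .
\end{equation}

To reach this bound, prepare the states of Eq.~(\ref{click}) in the $+$ and $-$ modes, with the maximizing energies $\lambda_\pm$ and $n=\lceil s^{-1/2}\rceil$. A balanced beam splitter distributes them to the interferometers, and a second one recombines the read-out ports. Measure the two projectors $Q_\pm$ and form
\begin{equation}
C=\frac{Q_+}{1+\gamma}-\frac{Q_-}{1-\gamma},
\end{equation}
with the weights fixed at the working value of $\gamma$. The two outcomes are independent. By Eq.~(\ref{click}), both $\partial_\gamma\av C$ and $\Var\,C$ equal
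\begin{equation}
ns\Bigl[\frac{g_{\psi_+}}{1+\gamma}+\frac{g_{\psi_-}}{1-\gamma}\Bigr]\bigl[1+O(\sqrt s)\bigr],
\end{equation}
and the first bracket is at least $\Gamma-O(\sqrt s)$. Together with Eq.~(\ref{lower}), this proves, for each fixed $\gamma$,
\begin{equation}\label{general}
U_{\rm opt}=4\sqrt{s/\Gamma}\,\bigl[1+O(\sqrt s)\bigr].
\end{equation}
At $\gamma=0$, concavity gives $\Gamma=2G_*(\lambda)$, which is Eq.~(\ref{main}).

For Gaussian inputs, case (\ref{gc}) replaces $\Gamma$ in Eq.~(\ref{lower}) by $2[1+8s/(1-\eta)^2]/(1-\gamma^2)$. The vacuum with recombined photon counting \cite{McCuller} attains this to leading order. For $\gamma=0$ and $\eta>1/2$, the ratio between the optimum and the best Gaussian-input strategy is thus
\begin{equation}\label{ratio}
\lim_{s\to0}\frac{U_{\rm opt}}{U_{\rm Gauss}}=\sqrt{1-\eta+\frac\eta{1+\lambda}} .
\end{equation}
At $\eta=0.8$ the reduction is 32\% for $\lambda=2$ and 51\% for $\lambda=19$. In the latter case $G\approx4.17$, while no number state has a gain above $2.05$. At $\eta=0.98$ the reduction approaches 86\% for large $\lambda$.

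\subsection{Comparison with photon-subtracted states}

The states of Ref.~\cite{SRD} have the form $\sum_mc_m\ket{m,m}$. They are read out through $C=(N_1-N_2)^2$, where $N_{1,2}$ are the counts at the two read-out ports. At $s=0$ and given $m$, the difference $N_1-N_2$ is a sum of $m$ independent symmetric variables. Their second and fourth moments both equal $\kappa=2\eta(1-\eta)$. The mixed derivative of $\av C$ with respect to the two displacements is $4\eta\,{\rm Re}\av{a^{(1)}a^{(2)}}$. With the best input phase,
\begin{equation}\label{twin}
\lim_{s\to0}U^2=\frac{\kappa\lambda+\kappa^2(2\lambda^2-3\lambda+3\Var\,m)}{\eta^2|\av{a^{(1)}a^{(2)}}|^2}.
\end{equation}
For TSV this reproduces the values $U=\sqrt{2(1-\eta)/\eta}$ and $U=2\sqrt5(1-\eta)$ found in Ref.~\cite{SRD} at small and large $\lambda$. Since $\Var\,m\ge0$ and $|\av{a^{(1)}a^{(2)}}|^2\le\lambda(1+\lambda)$, no state of this family improves on TSV by more than $1-\sqrt{2/5}\approx37\%$ at large $\lambda$. Moreover, Eq.~(\ref{twin}) is a positive constant, whereas $U_{\rm opt}$ vanishes as $\sqrt s$.

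The $\sqrt s$ scaling is available even with the two separate counters of Ref.~\cite{SRD}. Following the idea of Ref.~\cite{GJC} for telescopes, inject one photon in the $+$ mode and vacuum in the $-$ mode, and use $C=N_1N_2$. The photon survives with probability $\eta$. The signal then adds a second $+$ photon with probability $2s_+$, and the pair gives a coincidence half of the time. An added $-$ photon gives none, by two-photon interference. Both $\av C$ and $\av{C^2}$ therefore equal $\eta s(1+\gamma)+O(s^2)$, so $U\simeq4\sqrt{s/\eta}$ at $\gamma=0$.

Table~\ref{tab} evaluates these expressions at the energy and efficiency for which Ref.~\cite{SRD} reports its advantage. It includes two independent SSVs with homodyne readout, for which $U=1-\eta+\eta(\sqrt{1+\lambda}-\sqrt\lambda)^2$ \cite{RB15}.

\begin{table}[t]
\caption{Normalized uncertainty at $\gamma=0$ and $\eta=0.8$, with at most $\lambda=2$ photons per mode, to leading order as $s\to0$.}\label{tab}
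\begin{ruledtabular}
\begin{tabular}{lll}
Input & Readout & $U$\\ \hline
TSV & $(N_1-N_2)^2$ & $0.837$\\
Photon-subtracted TSV & $(N_1-N_2)^2$ & $\ge0.469$\\
Two SSVs & homodyne & $0.281$\\
One shared photon & $N_1N_2$ & $4.47\sqrt s$\\
Best Gaussian state & optimal & $2.83\sqrt s$\\
$\ket2_+\ket2_-$ & $Q_+-Q_-$ & $2.04\sqrt s$\\
$\ket{\psi_T}_+\ket{\psi_T}_-$ & $Q_+-Q_-$ & $2.00\sqrt s$\\
KSN states (optimum) & $Q_+-Q_-$ & $1.93\sqrt s$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary and conclusions}\label{sec:end}

We have found the faint-signal optimum of correlated phase estimation at fixed energy, with loss on all modes. For $\eta\le1/2$, no probe improves on the vacuum at leading order. For $\eta>1/2$, non-Gaussian probes reduce the uncertainty below that of every Gaussian probe by the factor in Eq.~(\ref{ratio}), and no further reduction is possible, even with a lossless idler. KSN states attain this value. When fewer than half of their photons are lost, the surviving bins play the role of the idler for one another, while each of them still collects signal.

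These conclusions hold in the bright-pump model, for white Gaussian phase noise, equal pure losses followed by an ideal receiver, and inputs prepared without feedback. The lower bound (\ref{lower}) is valid at every $s$, but we have shown it to be tight only as $s\to0$. The block length required by our estimate diverges as $\eta$ decreases to $1/2$. Good Kerr angles were obtained by averaging, and we have not given an optical circuit for the projector $Q$. Finding one, and determining the optimum for a fixed small number of bins, remain open problems.

\begin{thebibliography}{99}
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\bibitem{Lang} M. D. Lang and C. M. Caves, Phys. Rev. Lett. \textbf{111}, 173601 (2013).
\bibitem{Chou} A. S. Chou \emph{et al.}, Phys. Rev. Lett. \textbf{117}, 111102 (2016).
\bibitem{RB13} I. Ruo Berchera, I. P. Degiovanni, S. Olivares, and M. Genovese, Phys. Rev. Lett. \textbf{110}, 213601 (2013).
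\bibitem{RB15} I. Ruo-Berchera, I. P. Degiovanni, S. Olivares, N. Samantaray, P. Traina, and M. Genovese, Phys. Rev. A \textbf{92}, 053821 (2015).
\bibitem{SRD} N. Samantaray, I. Ruo-Berchera, and I. P. Degiovanni, ``Single phase and correlated phase estimation with multi-photon annihilated squeezed vacuum states: An energy balancing scenario'', arXiv:1809.10706.
\bibitem{Ng} S. Ng \emph{et al.}, ``Spectrum analysis with quantum dynamical systems'', Phys. Rev. A \textbf{93}, 042121 (2016).
\bibitem{McCuller} L. McCuller, ``Single-photon signal sideband detection for high-power Michelson interferometers'', arXiv:2211.04016.
\bibitem{Brady} A. J. Brady, Y.-X. Wang, V. V. Albert, A. V. Gorshkov, and Q. Zhuang, ``Correlated noise estimation with quantum sensor networks'', arXiv:2412.17903.
\bibitem{Shi} H. Shi and Q. Zhuang, ``Ultimate precision limit of noise sensing and dark matter search'', arXiv:2208.13712.
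\bibitem{Pirandola} S. Pirandola and C. Lupo, Phys. Rev. Lett. \textbf{118}, 100502 (2017).
\bibitem{Gardner24} J. W. Gardner, T. Gefen, S. A. Haine, J. J. Hope, J. Preskill, Y. Chen, and L. McCuller, ``Stochastic waveform estimation at the fundamental quantum limit'', arXiv:2404.13867.
\bibitem{Gardner26} J. W. Gardner, T. Gefen, and M. Fadel, ``Stochastic signal sensing with finite energy and dead time at the fundamental quantum limit'', arXiv:2606.18133.
\bibitem{Chuang} I. L. Chuang, D. W. Leung, and Y. Yamamoto, Phys. Rev. A \textbf{56}, 1114 (1997).
\bibitem{Oszmaniec} M. Oszmaniec \emph{et al.}, ``Random bosonic states for robust quantum metrology'', Phys. Rev. X \textbf{6}, 041044 (2016).
\bibitem{Zhou} S. Zhou, A. G. Manes, and L. Jiang, ``Achieving metrological limits using ancilla-free quantum error-correcting codes'', arXiv:2303.00881.
\bibitem{Hayden} P. Hayden, M. Horodecki, A. Winter, and J. Yard, Open Syst. Inf. Dyn. \textbf{15}, 7 (2008).
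\bibitem{Zimba} J. Zimba, Electron. J. Theor. Phys. \textbf{3}, 143 (2006).
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{Monras} A. Monras, ``Phase space formalism for quantum estimation of Gaussian states'', arXiv:1303.3682.
\bibitem{Wolf} M. M. Wolf, D. P\'erez-Garc\'ia, and G. Giedke, Phys. Rev. Lett. \textbf{98}, 130501 (2007).
\bibitem{Lupu} N. Lupu-Gladstein, A. Hertz, K. Heshami, and A. Z. Goldberg, ``Entanglement, loss, and quantumness: When balanced beam splitters are best'', arXiv preprint (2024).
\bibitem{Jiang} Z. Jiang, Phys. Rev. A \textbf{89}, 032128 (2014).
\bibitem{GJC} D. Gottesman, T. Jennewein, and S. Croke, Phys. Rev. Lett. \textbf{109}, 070503 (2012).
\end{thebibliography}
\end{document}
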